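\documentclass[oneside, abstract=true]{scrartcl}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{remark*}{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\CC}{\mathrm{C}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GC}{\mathrm{GC}}
\newcommand{\Baut}{\mathrm{B}\,\mathrm{aut}_\partial}
\newcommand{\Lie}[1]{\mathrm{Lie}(\!(#1)\!)}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
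\newcommand{\fn}{\mathfrak{n}}

\title{Wick contraction and the stable cohomology of self-equivalences of connected sums of products of spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We give a short proof of Stoll's computation of the stable rational cohomology of $\Baut$ of punctured connected sums of $S^k \times S^l$, for $3 \le k < l \le 2k-2$.
  We map the relevant Chevalley--Eilenberg complex directly to the Lie graph complex, and use cup products to reduce their comparison to a complex of dimension three.
\end{abstract}

\tableofcontents

\section{Introduction}

Form the connected sum of $g$ copies of $S^k \times S^l$ and delete the interior of a disk, to obtain
\[ M_{g,1} = M^{k,l}_{g,1} := \#_g (S^k \times S^l) \setminus \mathring{D}^{k+l} . \]
The self-equivalences of $M_{g,1}$ that are the identity on the boundary form a topological monoid, with classifying space $\Baut(M_{g,1})$.
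Extension by the identity gives stabilization maps
\[ \HH^*\big(\Baut(M_{g+1,1}); \QQ\big) \longrightarrow \HH^*\big(\Baut(M_{g,1}); \QQ\big) . \]
For $k = l \ge 3$, Berglund--Madsen \cite{BM} proved that these are bijective in a range growing with $g$, and expressed the limit through Kontsevich's Lie graph complex.
For $3 \le k < l \le 2k-2$, stability is due to Grey \cite{Gre} and the limit was determined by Stoll \cite{Sto}.
The purpose of this paper is a simpler proof of the latter result.

\begin{introthm}[Stoll; see Theorem~\ref{thm:main}] \label{thm:A}
  Suppose that $3 \le k < l \le 2k-2$.
  For $g \ge 2$ there are maps of graded algebras
  \[ \Psi_g \colon \HH^*\big(\GL(\ZZ); \QQ\big) \otimes \HH^*\big((\GC^{k+l-2})^\vee\big) \longrightarrow \HH^*\big(\Baut(M^{k,l}_{g,1}); \QQ\big) \]
  that commute with stabilization and are bijective in degrees $\le g-2$.
  They therefore identify their common source with $\lim_g \HH^*\big(\Baut(M^{k,l}_{g,1}); \QQ\big)$.
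\end{introthm}

Here $\GL(\ZZ)$ is the union of the groups $\GL_g(\ZZ)$, and $\GC^m$ is the $m$-twisted Lie graph complex.
It is spanned by graphs whose vertices are at least trivalent and carry labels in the cyclic Lie operad.
Vertices have degree $1-m$ and edges have degree $m$.
The differential contracts edges and the coproduct separates connected components; see Definition~\ref{def:gc}.

\begin{remark*}
  Besides textbook material, we quote four results: Propositions~\ref{prop:weyl}, \ref{prop:der}, \ref{prop:model} and~\ref{prop:borel}.
  Each of them is also an external input to the original proof.
  We use no statement proved in \cite{Sto}.
  That paper additionally has a variant for local coefficients, phrased in terms of directed graphs, which we do not discuss.
\end{remark*}

\paragraph{Sketch of the proof of Theorem~\ref{thm:A}.}
Put $m = k+l-2$ and let $H$ be the desuspended reduced rational homology of $M_{g,1}$.
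By work of Berglund--Zeman \cite{BZ} and Berglund--Stoll \cite{BS}, the space $\Baut(M_{g,1})$ is rationally assembled from $\GL_g(\ZZ)$ and a graded Lie algebra $\fg_g$.
Known results on the cohomology of $\GL_g(\ZZ)$ then reduce Theorem~\ref{thm:A} to the following statement about Chevalley--Eilenberg cochains.

\begin{introthm}[see Proposition~\ref{prop:wick} and Theorem~\ref{thm:comparison}] \label{thm:B}
  There are maps of differential graded algebras $(\GC^m)^\vee \to \CC^*(\fg_g)^{\GL_g(\QQ)}$ that commute with stabilization and induce bijections on cohomology in degrees $\le g-1$.
\end{introthm}

The Lie algebra $\fg_g$ is spanned by labeled vertices with a letter from $H$ on each half-edge.
It splits as $\fn \ltimes \fh$, where $\fn$ is abelian and consists of the bivalent vertices, and $\fh$ consists of all the others.
The map of Theorem~\ref{thm:B} is dual to Wick contraction: discard $\fn$, and join the half-edges in pairs in all possible ways using the intersection form.
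This respects differentials and coproducts for formal reasons.

Next we filter by the number of vertices from $\fh$.
This removes the graph differential and the Lie operad from the problem, and leaves the invariant cochains of $\fn$ with coefficients in the dual of $H^{\otimes r}$.
The cup product identifies this complex with a sum of tensor powers of the case $r = 2$.
That case is a complex $\QQ^2 \to \QQ$ whose cohomology is spanned by the intersection form, and the K\"unneth theorem completes the argument.

\paragraph{Related work.}
The proof in \cite[\S\S3--4]{Sto} has two stages.
The first identifies the whole complex of coinvariants with a truncated directed graph complex, by transporting the differential and the coproduct through invariant theory.
The second filters that complex by the number of bivalent vertices, lifts the resulting differential to a complex for each individual graph, computes the homology of these, and transports differential and coproduct once more.
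Both stages involve long sign computations.
Here there is no intermediate graph complex and no structure to transport.
The two maps that we use, Wick contraction and the cup product, are chain maps from the outset, so invariant theory is only needed to match bases up to sign.

Several ideas are borrowed.
That a bivalent vertex cancels the difference between the two directions of an edge is the guiding observation of \cite[\S4]{Sto}, and goes back to Willwacher \cite[Appendix~K]{Wil}; our complex $\QQ^2 \to \QQ$ is a form of it.
The sum over pairings is Kontsevich's \cite{Kon}, and Conant--Vogtmann \cite[\S2.5]{CV} pointed out that it is the map \emph{towards} graphs that commutes with differentials.
Writing the graph differential as in \eqref{eq:d} follows Powell's treatment of graph complexes as Koszul complexes over Brauer categories \cite{Pow25, Pow26}.
When $k+l$ is even, Lemma~\ref{lem:key} can also be deduced from Kostant's theorem \cite{Kos}; our proof does not use this and covers both parities.

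\paragraph{Structure of this paper.}
Section~\ref{sec:prelim} sets up notation and describes $\fg_g$.
The map of Theorem~\ref{thm:B} is constructed in Section~\ref{sec:gc}, and its effect on cohomology is determined in Section~\ref{sec:inv}.
Theorem~\ref{thm:A} is deduced in Section~\ref{sec:top}.

\section{Preliminaries} \label{sec:prelim}

We fix $3 \le k < l \le 2k-2$ and $g \ge 2$, and put $a = k-1$, $b = l-1$ and $m = a+b$.
Thus $2 \le a < b < 2a$ and $m \ge 5$.

\subsection{Graded vector spaces}

\begin{convention}
  We work over $\QQ$, and apply the Koszul sign rule whenever symbols are permuted.
  We write $s$ for suspension, $(-)^\vee$ for the graded dual, and $\Lambda$ for the free graded commutative algebra.
  Tensor products may be indexed by arbitrary finite sets, and $r$ also denotes the set $\{1, \dots, r\}$.
  A \emph{matching} of a finite set is a partition into two-element subsets.

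  The Chevalley--Eilenberg complex of a graded Lie algebra $\fg$ is $\CC_*(\fg) = \Lambda(s\fg)$, with the unshuffle coproduct and the coderivation determined by $d(sx \cdot sy) = (-1)^{|x|} s[x,y]$.
  Its dual is $\CC^*(\fg)$, with cohomology $\HH^*(\fg)$.
\end{convention}

\begin{notation}
  Let $H = s^{-1} \widetilde{\HH}_*(M_{g,1}; \QQ) = V \oplus W$, where $V$ has degree $a$ and $W$ has degree $b$.
  We call tensor factors from $H$ \emph{letters}.
  The intersection form induces a non-degenerate graded antisymmetric form $\langle -,- \rangle$ of degree $-m$ on $H$.
  It makes $W$ dual to $V$, so its group of automorphisms is $G := \GL(V) \cong \GL_g(\QQ)$.
  We use the normalization $\beta(h,h') := (-1)^{m|h'|} \langle h,h' \rangle$, which satisfies
  \begin{equation} \label{eq:sym}
    \beta(h',h) = (-1)^{m+1+|h||h'|} \beta(h,h') .
  \end{equation}
  For distinct elements $i,j$ of a finite set $F$, the map $\partial_{ij} \colon H^{\otimes F} \to H^{\otimes F \setminus \{i,j\}}$ moves the letters in positions $i$ and $j$ to the front, in this order, and applies $\beta$ to them.
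  By \eqref{eq:sym} we have $\partial_{ji} = (-1)^{m+1} \partial_{ij}$.
\end{notation}

We need the fundamental theorems of invariant theory; see for instance \cite[\S\S9.1--9.2]{Lod}.

\begin{proposition}[Weyl] \label{prop:weyl}
  For finite sets $A$ and $B$, the $G$-invariant linear forms on $V^{\otimes A} \otimes W^{\otimes B}$ are spanned by the complete contractions along the bijections $A \to B$.
  These contractions are linearly independent if $|A| \le g$.
\end{proposition}

\subsection{The Lie algebra of derivations}

The cyclic Lie operad assigns to each finite set $S$ a finite-dimensional vector space $\Lie{S}$ in degree $0$.
For $i \in S$ and $j \in T$ it has a composition
\[ \circ_{ij} \colon \Lie{S} \otimes \Lie{T} \longrightarrow \Lie{(S \sqcup T) \setminus \{i,j\}} \]
with $\xi \circ_{ij} \zeta = \zeta \circ_{ji} \xi$.
The space $\Lie{2}$ is spanned by the unit, which is $\Sigma_2$-invariant.

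Let $\mathbb{L}(H)$ be the free graded Lie algebra on $H$ and $\omega \in \mathbb{L}(H)$ the quadratic element dual to $\langle -,- \rangle$.
The following is \cite[Proposition~6.6 and (6.7)]{BM}.

\begin{proposition}[Kontsevich, Berglund--Madsen] \label{prop:der}
  The graded Lie algebra of derivations of $\mathbb{L}(H)$ that annihilate $\omega$ is isomorphic, compatibly with $G$ and with stabilization, to
  \[ \bigoplus_{r \ge 2} s^{-m} \Lie{r} \otimes_{\Sigma_r} H^{\otimes r} . \]
  The bracket of $x = s^{-m} \xi \otimes h$ and $y = s^{-m} \zeta \otimes h'$, with letters indexed by $S$ and $T$, is%
  \footnote{The sign can be spelled out, as in \cite[\S2.8]{Sto}.
  With the letters in the order $h_{<i} \otimes h'_{>j} \otimes h'_{<j} \otimes h_{>i}$, the coefficient is $(-1)^c \langle h'_j, h_i \rangle$, where $c = (|h_{\ge i}| - m)(|h'| - m) + |h'_{\le j}| |h'_{>j}| + 1$.
  To compare the two forms, expand the Koszul sign and use $|h_i| + |h'_j| = m$.}
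  \begin{equation} \label{eq:bracket}
    [x,y] = (-1)^{m|x|} \sum_{i \in S,\, j \in T} s^{-m} (\xi \circ_{ij} \zeta) \otimes \partial_{ij}(h \otimes h') .
  \end{equation}
\end{proposition}

Let $\fg = \fg_g$ be the part of this Lie algebra in positive degrees.
The summand $r = 2$ lies in degrees $a-b$, $0$ and $b-a$.
A summand with $r \ge 3$ lies in degrees $\ge ra - m \ge r-2$.
Hence $\fg$ is of finite type, and
\[ \fg = \fn \ltimes \fh, \qquad \fn := s^{-m} (W^{\otimes 2})_{\Sigma_2}, \qquad \fh := \bigoplus_{r \ge 3} s^{-m} \Lie{r} \otimes_{\Sigma_r} H^{\otimes r} . \]
The subalgebra $\fn$ is abelian because $\beta(W,W) = 0$.

\begin{lemma} \label{lem:n}
  Let $x = s^{-m} w \otimes w' \in \fn$ act on $H$ by $xh := (\partial_{13} + \partial_{23})(w \otimes w' \otimes h)$.
  This is a non-trivial representation of $\fn$.
  It preserves $\beta$ and induces the adjoint action of $\fn$ on $\fh$.
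\end{lemma}

\begin{proof}
  We have $xW = 0$ and, for $v \in V$,
  \[ xv = (-1)^{ab} \big( \beta(w,v)\, w' + (-1)^b \beta(w',v)\, w \big) \in W . \]
  Any two such operators compose to zero, so we have a representation.
  It is non-trivial since we can choose $w$ and $w'$ linearly independent.
  For $v,v' \in V$, the displayed formula and \eqref{eq:sym} give
  \[ \beta(xv,v') = (-1)^b \beta(xv',v) = -(-1)^{|x||v|} \beta(v,xv') , \]
  which is the invariance of $\beta$.
  Finally, when $\xi$ is the unit, \eqref{eq:bracket} says that $[x,-]$ applies $x$ to each letter in turn, with the Koszul sign.
\end{proof}

\section{The graph complex} \label{sec:gc}

We describe $\GC^m$ and $\CC_*(\fh)$ by a single formula, and use it to construct a map $\CC_*(\fg) \to \GC^m$.

\subsection{Vertices and edges}

Think of a finite set $F$ as a set of half-edges, and abbreviate $u = s^{1-m}$.
The ways of grouping $F$ into labeled vertices span
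\[ P(F) := \bigoplus_\pi \bigotimes_{S \in \pi} u \Lie{S} , \]
where $\pi$ runs over the partitions of $F$ into blocks of size at least three.
Define $\gamma_{ij} \colon P(F) \to P(F \setminus \{i,j\})$ to be zero if $i$ and $j$ lie in the same block.
Otherwise move their blocks to the front, in this order, and set
\[ \gamma_{ij}(u\xi \cdot u\zeta \cdot p) := u(\xi \circ_{ij} \zeta) \cdot p . \]
Then $\gamma_{ji} = (-1)^{m+1} \gamma_{ij}$.

For $e = \{i,j\}$, let $E(e)$ be the line in degree $m$ spanned by a symbol $\varepsilon_{ij} = (-1)^{m+1} \varepsilon_{ji}$.
The ways of grouping $F$ into edges span
\[ E(F) := \bigoplus_\mu \bigotimes_{e \in \mu} E(e) , \]
where $\mu$ runs over the matchings of $F$.
Define $\partial_{ij} \colon E(F) \to E(F \setminus \{i,j\})$ by $\partial_{ij}(\varepsilon_{ij} \cdot c) := c$, and by zero on the matchings that do not contain $\{i,j\}$.

For either $X(F) = E(F)$ or $X(F) = H^{\otimes F}$, we now put
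\begin{equation} \label{eq:d}
  P[X] := \bigoplus_{r \ge 0} P(r) \otimes_{\Sigma_r} X(r), \qquad d := \sum_{\{i,j\}} \gamma_{ij} \otimes \partial_{ij} .
\end{equation}
The terms of $d$ do not depend on the order of $i$ and $j$.
Disjoint union makes $P[X]$ a graded commutative algebra.
Since $m(1-m)$ is even, no sign arises when $\partial_{ij}$ or $\varepsilon_{ij}$ moves past an element of $P(F)$.

\begin{definition} \label{def:gc}
  The \emph{$m$-twisted Lie graph complex} is $\GC^m := (P[E], d)$.
  It is the free graded commutative algebra on the span of the connected graphs, and we give it the unshuffle coproduct.
\end{definition}

\begin{remark}
  This is the undirected graph complex of \cite[\S4]{Sto}.
  A labeled graph with ordered vertices and ordered, oriented edges corresponds to $u\xi_1 \cdots u\xi_N \otimes \prod \varepsilon_{ij}$.
  In both conventions, contracting the first edge has sign $+1$ when it runs from the first vertex to the second, and so does splitting off a union of components whose vertices and edges come first.
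\end{remark}

\begin{lemma} \label{lem:ce}
  Moving all letters to the right identifies $\CC_*(\fh)$ with $(P[H^{\otimes -}], d)$.
\end{lemma}

\begin{proof}
  Both sides are the free graded commutative algebra on $s\fh$, and both differentials are sums over the pairs of factors of a monomial.
  By graded commutativity it suffices to compare the terms for the first two factors, say $sx = u\xi \otimes h$ and $sy = u\zeta \otimes h'$.
  Each differential replaces them by $\sum_{i,j} u(\xi \circ_{ij} \zeta) \otimes \partial_{ij}(h \otimes h')$, up to a sign.
  In $\CC_*(\fh)$ the sign is $(-1)^{|x| + m|x|}$, by \eqref{eq:bracket}.
  In \eqref{eq:d} it is $(-1)^{(1-m)|h|}$, from moving $h$ past $u\zeta$.
  These agree because $|h| = |x| + m$.
\end{proof}

\subsection{Wick contraction}

For $e = \{i,j\}$, define $\varphi_e \colon H^{\otimes e} \to E(e)$ by $h_i \otimes h_j \mapsto \beta(h_i,h_j)\, \varepsilon_{ij}$.
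This map has degree $0$, and by \eqref{eq:sym} it does not depend on the order of $i$ and $j$.

\begin{definition}
  For a finite set $F$, let
  \[ \varphi_F := \sum_\mu \bigotimes_{e \in \mu} \varphi_e \colon H^{\otimes F} \longrightarrow E(F) , \]
  where $\mu$ runs over the matchings of $F$.
  The \emph{Wick map} is the composite
  \[ \Phi \colon \CC_*(\fg) = \Lambda(s\fn) \otimes \Lambda(s\fh) \longrightarrow \Lambda(s\fh) = P[H^{\otimes -}] \xrightarrow{\ 1 \otimes \varphi\ } P[E] = \GC^m , \]
  in which the first map sets $s\fn$ to zero.
\end{definition}

\begin{proposition} \label{prop:wick}
  The Wick map is a $G$-invariant map of differential graded coalgebras, and it commutes with stabilization.
\end{proposition}

\begin{proof}
  Both $G$ and stabilization preserve $\beta$, and hence $\Phi$.

  We have $\partial_{ij} \varphi = \varphi \partial_{ij}$, since both sides send $h_i \otimes h_j \otimes h'$ to $\beta(h_i,h_j) \varphi(h')$.
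  So $1 \otimes \varphi$ commutes with the differentials \eqref{eq:d}.
  The differential of $\CC_*(\fg)$ is $d_\fh + d_\fn$, where $d_\fh$ brackets two factors from $\fh$, and $d_\fn$ brackets a factor from $\fn$ with one from $\fh$.
  Lemma~\ref{lem:ce} now gives $\Phi d_\fh = d \Phi$.
  By Lemma~\ref{lem:n}, the map $\varphi_F$ vanishes on $\fn \cdot H^{\otimes F}$, and so $\Phi d_\fn = 0$.
  Thus $\Phi$ is a chain map.

  The projection to $\Lambda(s\fh)$ is a coalgebra map and $\Phi$ preserves counits, so it remains to compare $\Delta \Phi(z)$ and $(\Phi \otimes \Phi) \Delta(z)$ for a monomial $z \in \Lambda(s\fh)$.
  Both are sums over the following data: a division of the factors of $z$ into two monomials $z'$ and $z''$, and matchings $\mu'$ and $\mu''$ of the letters of each.
  Given such data, reorder the factors so that $z = z'z''$.
  As the maps $\varphi_e$ have degree $0$, the corresponding term of either sum is the $\mu'$-term of $\Phi(z')$ tensored with the $\mu''$-term of $\Phi(z'')$.
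\end{proof}

\section{The invariant cochains} \label{sec:inv}

For a finite set $F$, let
\[ K(F) := \CC^*\big(\fn; (H^{\otimes F})^\vee\big)^G \]
be the complex of $G$-invariant linear forms on $\Lambda(s\fn) \otimes H^{\otimes F}$, graded by total degree.
The cup product of Lie algebra cochains gives chain maps $K(F) \otimes K(F') \to K(F \sqcup F')$, which are associative and graded commutative.
Since $\beta$ is invariant under $G$ and $\fn$, the dual of $\varphi_F$ is a chain map $E(F)^\vee \to K(F)$, where the source has zero differential.

\begin{lemma} \label{lem:key}
  If $|F| \le g$, then $\varphi_F^\vee \colon E(F)^\vee \to K(F)$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
  The space $\Lambda(s\fn) \otimes H^{\otimes F}$ is the direct sum, over $t \ge 0$ and $A \subseteq F$, of the $(\Sigma_2 \wr \Sigma_t)$-coinvariants of
  \[ (u W^{\otimes 2})^{\otimes t} \otimes V^{\otimes A} \otimes W^{\otimes F \setminus A} . \]
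  By Proposition~\ref{prop:weyl}, the $G$-invariant forms on this tensor product have a basis of contractions, indexed by the bijections from $A$ to the set of all factors $W$.
  The group $\Sigma_2 \wr \Sigma_t$ permutes this basis up to sign.
  It acts faithfully on the set of factors $W$, hence freely on the bijections.
  The signed orbit sums therefore form a basis of $K(F)$.
  An orbit amounts to a matching of $F$ together with one of three options for each of its pairs $\{i,j\}$:
  \begin{itemize}
    \item $i \in A$ is contracted with $j \notin A$;
    \item $j \in A$ is contracted with $i \notin A$;
    \item $i,j \in A$ are contracted with the two letters of one factor $s\fn$.
  \end{itemize}

  In particular, for a two-element set $e$, the complex $K(e)$ has a basis of three forms.
  These are the restrictions $\beta_+$ and $\beta_-$ of $\beta$ to $V \otimes W$ and $W \otimes V$, in degree $m$, and a form $\eta$ on $s\fn \otimes V \otimes V$, in degree $m+1$.
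  By Lemma~\ref{lem:n}, the sum $\beta = \beta_+ + \beta_-$ is a cocycle, while
  \[ (d\beta_-)(sx \otimes v \otimes v') = \pm \beta(xv,v') \]
  is not identically zero.
  So the cohomology of $K(e)$ is spanned by $\beta$, which means that $\varphi_e^\vee$ is a quasi-isomorphism.

  For general $F$, consider the chain map given by the cup product,
  \[ \bigoplus_\mu \bigotimes_{e \in \mu} K(e) \longrightarrow K(F) , \]
  where $\mu$ runs over the matchings of $F$.
  A cup product of forms $\beta_+$, $\beta_-$ and $\eta$ distributes the factors $s\fn$ among the copies of $\eta$ in all possible ways.
  It is thus a signed sum of the contractions in the corresponding orbit, each occurring once.
  So the map takes a basis to a basis up to sign, and is an isomorphism of complexes.
  It identifies $\varphi_F^\vee$ with $\bigoplus_\mu \bigotimes_{e \in \mu} \varphi_e^\vee$, which is a quasi-isomorphism by the K\"unneth theorem.
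\end{proof}

\begin{theorem} \label{thm:comparison}
  The map $\Phi^\vee \colon (\GC^m)^\vee \to \CC^*(\fg)^G$ induces a bijection on cohomology in degrees $\le g-1$.
\end{theorem}

\begin{proof}
  Filter $\GC^m$ by the number of vertices and $\CC_*(\fg)$ by the number of factors $s\fh$.
  The maps $\Phi$ and $d_\fn$ preserve this number, while $d_\fh$ and the graph differential lower it.
  For the dual filtrations, the associated graded of $\Phi^\vee$ is therefore the product over $r \ge 0$ of the maps
  \begin{equation} \label{eq:gr}
    1 \otimes \varphi_r^\vee \colon \big( P(r)^\vee \otimes E(r)^\vee \big)^{\Sigma_r} \longrightarrow \big( P(r)^\vee \otimes K(r) \big)^{\Sigma_r} ,
  \end{equation}
  where $P(r)^\vee$ has zero differential.
  For $r \le g$ this is a quasi-isomorphism, by Lemma~\ref{lem:key} and the exactness of $\Sigma_r$-invariants.

  The remaining $r$ contribute only in high degrees.
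  Indeed, an invariant form can be non-zero only on tensors with equally many letters from $V$ and $W$, and such a tensor in $\Lambda^t(s\fn) \otimes H^{\otimes r}$ has degree $t + mr/2$.
  So $K(r)$, like $E(r)^\vee$, lies in degrees $\ge mr/2$.
  As there are at most $r/3$ vertices, $P(r)$ lies in degrees $\ge (1-m)r/3$.
  Both sides of \eqref{eq:gr} thus lie in degrees $\ge (m+2)r/6 \ge r$.

  It follows that the filtration of the mapping cone of $\Phi^\vee$ is finite in each degree, and that its associated graded is exact in degrees $\le g-1$.
  So the cone itself is exact in these degrees, which gives the claim.
\end{proof}

\section{Connected sums of products of spheres} \label{sec:top}

Write $\Gamma_g = \GL_g(\ZZ) \subset G$, and let $\langle \fg_g \rangle$ be the Sullivan realization of $\CC^*(\fg_g)$.
It carries an action of $\Gamma_g$, with homotopy orbit space
\[ Y_g := \mathrm{E}\Gamma_g \times_{\Gamma_g} \langle \fg_g \rangle . \]
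The inclusions $\Gamma_g \to \Gamma_{g+1}$ and $\fg_g \to \fg_{g+1}$ induce maps $Y_g \to Y_{g+1}$.

\begin{proposition}[Berglund--Stoll, Grey] \label{prop:model}
  There are rational equivalences $\Baut(M_{g,1}) \simeq_\QQ Y_g$ compatible with stabilization.
  In particular, the rational cohomology algebras of these spaces form isomorphic inverse systems.
\end{proposition}

This is the model of \cite[\S4.6]{BS} for self-equivalences of manifolds with boundary a sphere, together with its compatibility with boundary connected sums.
It specializes as follows.
The manifold $M_{g,1}$ is equivalent to a wedge of spheres, so its Lie model is $\mathbb{L}(H)$ with zero differential.
Since $b < 2a$, all automorphisms of $\mathbb{L}(H)$ are linear, and those fixing $\omega$ form the reductive group $G$.
Hence the Lie algebra of \cite{BS} has no part in degree $0$ and equals $\fg_g$, and the semisimplicity hypothesis for boundary connected sums holds.
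The arithmetic group of \cite{BS} is the image of $\pi_0\, \mathrm{aut}_\partial(M_{g,1})$ in $G$, which is $\Gamma_g$ by \cite[Proposition~5.1]{Gre}.

\subsection{Reduction to invariants}

We use Borel's theorem \cite{Bor} with the range of Li--Sun \cite[Theorem~1.8 and Example~1.10]{LS}; see also \cite[\S1.1]{HK}.

\begin{proposition}[Borel, Li--Sun] \label{prop:borel}
  For $p \le g-2$, the restriction maps
  \[ \HH^p(\GL(\ZZ); \QQ) \longrightarrow \HH^p(\Gamma_g; \QQ) \longrightarrow \HH^p(\SL_g(\ZZ); \QQ) \]
  are bijective, and $\HH^p(\SL_g(\ZZ); U) = 0$ for every non-trivial irreducible algebraic representation $U$ of $\SL_g$.
\end{proposition}

\begin{lemma} \label{lem:e2}
  For $p,q \le g-2$, restriction and $\Phi^\vee$ induce an isomorphism
  \[ \HH^p(\GL(\ZZ); \QQ) \otimes \HH^q\big((\GC^m)^\vee\big) \longrightarrow \HH^p\big(\Gamma_g; \HH^q(\fg)\big) . \]
\end{lemma}

\begin{proof}
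  In each degree $\CC^*(\fg)$ is a finite-dimensional algebraic representation of $G$, hence semisimple.
  By Theorem~\ref{thm:comparison}, the representation $\HH^q(\fg)$ is therefore the direct sum of its invariants $\HH^q((\GC^m)^\vee)$ and of non-trivial irreducible representations $U$.
  In view of Proposition~\ref{prop:borel}, it remains to show that
  \[ \HH^p(\Gamma_g; U) = \HH^p(\SL_g(\ZZ); U)^{\ZZ/2} \]
  vanishes for each such $U$.
  That proposition gives this directly unless $U = \det^j$ with $j \ne 0$.

  An element of $s\fg$ with $r$ letters has degree $\ge r-1 \ge r/2$, so a monomial of degree $q$ has at most $2q < 2g$ letters.
  A scalar $\lambda \in G$ acts on each letter by $\lambda^{\pm 1}$ and on $\det^j$ by $\lambda^{gj}$, so only $j = \pm 1$ can occur.
  In that case $\ZZ/2$ acts on $U$ by the sign, and on $\HH^p(\SL_g(\ZZ); \QQ)$ trivially by Proposition~\ref{prop:borel}.
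  So there are no non-zero invariants.
\end{proof}

\subsection{The main theorem}

As $\fg$ is positively graded and of finite type, the natural map from $\CC^*(\fg)$ to the polynomial differential forms on $\langle \fg \rangle$ is a quasi-isomorphism of differential graded algebras \cite[Theorem~17.10]{FHT}.
It sends $G$-invariant cochains to $\Gamma_g$-invariant forms, and these pull back to $\mathrm{E}\Gamma_g \times \langle \fg \rangle$ and descend to $Y_g$.
Composing with $\Phi^\vee$ gives an algebra map $\HH^*((\GC^m)^\vee) \to \HH^*(Y_g; \QQ)$.
Together with the map $Y_g \to \mathrm{B}\Gamma_g \to \mathrm{B}\GL(\ZZ)$ and Proposition~\ref{prop:model}, it defines a map of graded algebras
\[ \Psi_g \colon \HH^*\big(\GL(\ZZ); \QQ\big) \otimes \HH^*\big((\GC^m)^\vee\big) \longrightarrow \HH^*(Y_g; \QQ) \cong \HH^*\big(\Baut(M_{g,1}); \QQ\big) . \]

\begin{theorem} \label{thm:main}
  The maps $\Psi_g$ commute with stabilization and are bijective in degrees $\le g-2$.
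  In particular they induce an isomorphism of graded algebras
  \[ \HH^*\big(\GL(\ZZ); \QQ\big) \otimes \HH^*\big((\GC^{k+l-2})^\vee\big) \cong \lim_g \HH^*\big(\Baut(M^{k,l}_{g,1}); \QQ\big) . \]
\end{theorem}

\begin{proof}
  Compatibility with stabilization follows from Propositions~\ref{prop:wick} and~\ref{prop:model}.
  For bijectivity we use the Leray--Hirsch argument.
  The Serre spectral sequence of $Y_g \to \mathrm{B}\Gamma_g$ has $E_2^{p,q} = \HH^p(\Gamma_g; \HH^q(\fg))$.
  For $p+q \le g-2$, Lemma~\ref{lem:e2} identifies this group with
  \[ \HH^p(\GL(\ZZ); \QQ) \otimes \HH^q\big((\GC^m)^\vee\big) . \]
  It is thus spanned by products of classes from the base with classes on the fiber that extend to $Y_g$.
  Such products are permanent cycles.
  So no non-zero differential starts in total degree $\le g-2$, and hence none ends there.
  In these degrees $E_2 = E_\infty$, and $\Psi_g$, with its source filtered by $p$, induces an isomorphism of associated graded spaces.
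  It is therefore bijective in these degrees.
  Every degree lies in this range once $g$ is large, which gives the statement about the limit.
\end{proof}

\begin{thebibliography}{Pow26}

\bibitem[BM]{BM}
A.~Berglund and I.~Madsen, \emph{Rational homotopy theory of automorphisms of manifolds}, Acta Math. 224 (2020), 67--185.

\bibitem[BS]{BS}
A.~Berglund and R.~Stoll, \emph{Equivariant algebraic models for relative self-equivalences and block diffeomorphisms}, arXiv:2501.01865.

\bibitem[BZ]{BZ}
A.~Berglund and T.~Zeman, \emph{Algebraic models for classifying spaces of fibrations}, arXiv:2203.02462.

\bibitem[Bor]{Bor}
A.~Borel, \emph{Stable real cohomology of arithmetic groups}, Ann. Sci. \'Ecole Norm. Sup. (4) 7 (1974), 235--272.

\bibitem[CV]{CV}
J.~Conant and K.~Vogtmann, \emph{On a theorem of Kontsevich}, Algebr. Geom. Topol. 3 (2003), 1167--1224.

\bibitem[FHT]{FHT}
Y.~F\'elix, S.~Halperin and J.-C.~Thomas, \emph{Rational homotopy theory}, Graduate Texts in Mathematics 205, Springer, 2001.

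\bibitem[Gre]{Gre}
M.~Grey, \emph{On rational homological stability for block automorphisms of connected sums of products of spheres}, Algebr. Geom. Topol. 19 (2019), 3359--3407.

\bibitem[HK]{HK}
K.~Habiro and M.~Katada, \emph{On Borel's stable range of the twisted cohomology of $\GL(n,\ZZ)$}, arXiv:2212.09074.

\bibitem[Kon]{Kon}
M.~Kontsevich, \emph{Formal (non)commutative symplectic geometry}, The Gelfand Mathematical Seminars 1990--1992, Birkh\"auser, 1993, 173--187.

\bibitem[Kos]{Kos}
B.~Kostant, \emph{Lie algebra cohomology and the generalized Borel--Weil theorem}, Ann. of Math. (2) 74 (1961), 329--387.

\bibitem[LS]{LS}
J.-S.~Li and B.~Sun, \emph{Low degree cohomologies of congruence groups}, Sci. China Math. 62 (2019), 2287--2308.

\bibitem[Lod]{Lod}
J.-L.~Loday, \emph{Cyclic homology}, Grundlehren der mathematischen Wissenschaften 301, Springer, 1992.

\bibitem[Pow25]{Pow25}
G.~Powell, \emph{Cyclic operads, Koszul complexes, and hairy graph complexes}, arXiv:2512.20256.

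\bibitem[Pow26]{Pow26}
G.~Powell, \emph{Relating Brauer categories, Koszul complexes, and graph complexes}, arXiv:2604.13750.

\bibitem[Sto]{Sto}
R.~Stoll, \emph{The stable cohomology of self-equivalences of connected sums of products of spheres}, Forum Math. Sigma 12 (2024); arXiv:2203.15650.

\bibitem[Wil]{Wil}
T.~Willwacher, \emph{M.~Kontsevich's graph complex and the Grothendieck--Teichm\"uller Lie algebra}, Invent. Math. 200 (2015), 671--760.

\end{thebibliography}

\end{document}
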